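# A short proof of the Morita theorem for non-commutative schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burban and Drozd proved that every equivalence between the categories of quasi-coherent modules over central coherent algebras on separated noetherian schemes comes from an isomorphism of schemes and a local progenerator. We give a short, elementary proof. The key observation is that the simple modules over the fibres of the algebra, at closed and non-closed points alike, are exactly the indecomposable objects with no non-trivial fully invariant subobject. The proof needs no noetherian hypothesis and gives the theorem for all quasi-separated schemes.

## 1. Introduction

A *central pair* $(X,\mathcal A)$ consists of a quasi-separated scheme $X$ and a quasi-coherent $\mathcal O_X$-algebra $\mathcal A$, of finite type as a module, such that $\mathcal O_{X,x}\to Z(\mathcal A_x)$ is bijective for every $x$. Let $\mathrm{QCoh}(\mathcal A)$ be the category of quasi-coherent left $\mathcal A$-modules, and put $\operatorname{Supp}M=\{x: M_x\neq0\}$.

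A *local progenerator* is a right $\mathcal A$-module $P$, locally of finite presentation, such that each $P_x$ is a progenerator (a finitely generated projective generator) over $\mathcal A_x$. Given a second central pair $(Y,\mathcal B)$, a *Morita datum* $(\varphi,P,\vartheta)$ consists of an isomorphism of schemes $\varphi:Y\to X$, a local progenerator $P$, and an isomorphism of $\mathcal O_Y$-algebras $\vartheta:\mathcal B\to\varphi^*\mathcal End_{\mathcal A}(P)$. It defines a functor
$$\Phi_{\varphi,P,\vartheta}:\mathrm{QCoh}(\mathcal A)\to\mathrm{QCoh}(\mathcal B),\qquad M\mapsto\varphi^*(P\otimes_{\mathcal A}M).$$

**Theorem.** *Let $(X,\mathcal A)$ and $(Y,\mathcal B)$ be central pairs.*

**(a)** *Every functor $\Phi_{\varphi,P,\vartheta}$ is an equivalence.*

**(b)** *Every equivalence $\Phi:\mathrm{QCoh}(\mathcal A)\to\mathrm{QCoh}(\mathcal B)$ is isomorphic to some $\Phi_{\varphi,P,\vartheta}$.*

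**(c)** *Let $\tau:\Phi_{\varphi,P,\vartheta}\to\Phi_{\varphi',P',\vartheta'}$ be an isomorphism of functors. Then $\varphi=\varphi'$, and $\tau=\varphi^*(f\otimes1)$ for a unique isomorphism of right $\mathcal A$-modules $f:P\to P'$. It satisfies $\vartheta'=\varphi^*(\mathrm{Ad}_f)\circ\vartheta$.*

**(d)** *Suppose that $X$ and $Y$ are noetherian, and let $\alpha(I)$ denote the associated point of an indecomposable injective object $I$. Then the map $\varphi$ in (b) is the only map of sets $Y\to X$ with $\varphi(\alpha(\Phi I))=\alpha(I)$ for all $I$.*

Uniqueness of $f$ has to be understood relative to $\tau$, since multiplying $f$ by a global unit does not change $\mathrm{Ad}_f$.

### Previous results

For separated noetherian schemes, this is the main theorem of Burban and Drozd [BD, Theorems 4.4 and 4.6]. Theirs is the only proof I know for general central algebras. It uses the prime ideals of noetherian algebras, the classification of indecomposable injectives, and Matlis duality. Points are recovered as the maximal finite sets of indecomposable injectives whose sum has a connected noetherian endomorphism ring. The proof then uses the classification of localizing subcategories, computes centres of recollements, and glues local Morita bimodules.

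Two special cases are known without noetherian hypotheses.

- For $\mathcal A=\mathcal O_X$ and $\mathcal B=\mathcal O_Y$, Gabriel's reconstruction theorem [Ga] was extended to quasi-separated schemes by Rosenberg and Gabber. Brandenburg [Br] gives the proof and classifies the equivalences.
- For Azumaya algebras, the category determines the scheme and the Brauer class, as conjectured by Căldăraru. Antieau [An] proved this for quasi-compact quasi-separated schemes. Calabrese and Groechenig [CG] proved it for $\mathbb G_m$-gerbes on quasi-compact separated algebraic spaces.

### What is new

The main contribution is a simpler proof. Points are recovered by the three elementary lemmas of §2, and the bimodule is simply $\Phi(\mathcal A)$, so no bimodules have to be glued. None of the machinery listed above is used, and no result of [BD] is assumed. Injective objects appear only in (d), which serves to match our statement with theirs.

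The theorem is also more general: "separated noetherian" is replaced by "quasi-separated", and even quasi-compactness is not required.

### Standard facts used

Beyond basic algebra and sheaf theory, parts (a)–(c) use three textbook facts. For an element or local section $m$ of a left module, write $\rho_m$ for the homomorphism $a\mapsto am$.

**(F1)** If $j:U\to X$ is the inclusion of a quasi-compact open subset of a quasi-separated scheme, then $j_*$ preserves quasi-coherence [St, Tag 01LC].

**(F2)** The henselization $R'$ of a local ring $(R,\mathfrak m)$ is a flat local $R$-algebra with $R'/\mathfrak mR'=R/\mathfrak m$. Every module-finite commutative $R'$-algebra is a finite product of local rings [St, Tags 04GG, 07QM]. For noetherian $R$, the completion serves equally well.

**(F3)** (Morita's theorem for rings [La, §18].) Let $F:A\text{-Mod}\to B\text{-Mod}$ be an equivalence. Then $P=F(A)$ is a right $A$-progenerator, $B=\operatorname{End}_A(P)$, and $p\otimes m\mapsto F(\rho_m)(p)$ is an isomorphism $P\otimes_AM\to FM$. Conversely, let $P$ be a right $A$-progenerator, $B=\operatorname{End}_A(P)$ and $P^\vee=\operatorname{Hom}_A(P,A)$. Then the canonical maps $P^\vee\otimes_BP\to A$ and $P\otimes_AP^\vee\to B$ are isomorphisms.

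## 2. Points

A subobject of $M$ is *fully invariant* if every endomorphism of $M$ maps it into itself.

**Definition.** A *point object* of an abelian category is a non-zero indecomposable object $M$ whose only fully invariant subobjects are $0$ and $M$. Two point objects are *linked* if there is a non-split extension of one by the other.

For example, the point objects among abelian groups are $\mathbb Q$ and the groups $\mathbb Z/p$. Full invariance is a classical notion; see [Pa] for a related use of it with residue fields.

Fix a central pair $(X,\mathcal A)$. We need two constructions.

*Skyscrapers.* The fibre $A(x)=\mathcal A_x/\mathfrak m_x\mathcal A_x$ is a finite-dimensional algebra over the residue field $k(x)$. It is non-zero by Nakayama's lemma. For an $A(x)$-module $V$, let $x_*V$ be the sheaf with sections $V$ on open sets containing $x$, and $0$ on the others. It is quasi-coherent, because a function acts on $V$ as zero if it vanishes at $x$, and bijectively otherwise. We have
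$$\operatorname{Hom}(M,x_*V)=\operatorname{Hom}_{\mathcal A_x}(M_x,V).\tag{1}$$
The functor $x_*$ is exact and fully faithful, and $\operatorname{Supp}x_*V=\overline{\{x\}}$ for $V\ne0$.

*Extension of submodules.* Let $j:U\to X$ be an affine open and $N\subseteq M(U)$ an $\mathcal A(U)$-submodule. By (F1),
$$N^{e}=\ker\bigl(M\to j_*\widetilde{M(U)/N}\bigr)$$
is quasi-coherent. It satisfies $N^e(U)=N$, and it is the largest subobject of $M$ whose sections over $U$ lie in $N$. Hence $N^e$ is fully invariant whenever $N$ is stable under $\operatorname{End}(M)$.

**Lemma 1.** *The point objects of $\mathrm{QCoh}(\mathcal A)$ are, up to isomorphism, the sheaves $x_*S$ with $x\in X$ and $S$ a simple $A(x)$-module.*

*Proof.* The ring $\operatorname{End}(x_*S)=\operatorname{End}(S)$ is a division ring containing $k(x)$, so $x_*S$ is indecomposable. Let $N\subseteq x_*S$ be fully invariant. For every affine open $U\ni x$, the subgroup $N(U)\subseteq S$ is stable under $\mathcal A(U)$ and $k(x)$. It is therefore an $A(x)$-submodule, and equals its localization $N_x$. Hence $N=x_*N_x$, which is $0$ or $x_*S$.

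Conversely, let $M$ be a point object, and let $U$ be any affine open with $M(U)\neq0$. For $r\in\mathcal O_X(U)$, the kernel and image of $r$ on $M(U)$ are submodules stable under $\operatorname{End}(M)$. They extend to fully invariant subobjects, so each is $0$ or $M(U)$. Thus $r$ acts either as zero or bijectively.

The functions acting as zero therefore form a prime ideal, that is, a point $x\in U$. Moreover $M(U)=M_x$ is an $A(x)$-module, and $M\to x_*M_x$ is an isomorphism over $U$. The kernel of this map is fully invariant and different from $M$, so it is zero. Consequently
$$x\in\operatorname{Supp}M\subseteq\overline{\{x\}},$$
which shows that $x$ does not depend on $U$. An affine open on which $M$ vanishes does not contain $x$, so $x_*M_x$ vanishes there too. Hence $M\cong x_*M_x$.

Finally, the socle of $M_x$ is fully invariant, and it is non-zero because $A(x)$ is finite-dimensional. So $M_x$ is semisimple. Being indecomposable, it is simple. ∎

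We say that $x_*S$ *lies at* $x$. The next lemma is a form of Müller's theorem [Mü, Theorem 7]; see also [BG]. We prove it by the usual lifting of idempotents.

**Lemma 2.** *The only central idempotents of $A(x)$ are $0$ and $1$.*

*Proof.* Put $R=\mathcal O_{X,x}$, $\mathfrak m=\mathfrak m_x$ and $A=\mathcal A_x$. If $a_1,\dots,a_n$ generate $A$ as an $R$-module, then $Z(A)$ is the kernel of $a\mapsto(aa_i-a_ia)_i$. So the centre commutes with flat base change, and we may replace $R$ by the ring $R'$ of (F2). This does not change $A/\mathfrak mA$.

Suppose that $\bar e\neq0,1$ is a central idempotent of $A/\mathfrak mA$, and lift it to $a\in A$. The module-finite commutative algebra $R[a]$ is a product of local rings, and it surjects onto $k(x)[\bar e]\cong k(x)\times k(x)$. Hence $\bar e$ lifts to an idempotent $e\in R[a]$.

The modules $eA(1-e)$ and $(1-e)Ae$ are direct summands of the finite $R$-module $A$. They vanish modulo $\mathfrak m$ because $\bar e$ is central, so they vanish by Nakayama's lemma. Thus $e$ is a non-trivial idempotent of the local ring $Z(A)=R$, a contradiction. ∎

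**Lemma 3.** *Two point objects lie at the same point if and only if, up to isomorphism, they are joined by a finite chain of links.*

*Proof.* Let $T$ and $T'$ lie at different points, and let $U$ be an affine open. Some $r\in\mathcal O_X(U)$ acts as zero on one of $T(U),T'(U)$ and bijectively on the other. Indeed, take a function vanishing at exactly one of the two points, or take $r=1$ if $U$ misses one of them. Since $r$ is central, $\operatorname{Hom}_{\mathcal A(U)}$ and $\operatorname{Ext}^1_{\mathcal A(U)}$ between these modules vanish. So an extension of $T$ by $T'$ has a unique splitting over each affine open, and these splittings glue. Hence $T$ and $T'$ are not linked.

For the converse, note that $x_*$ preserves non-split extensions. If the point objects at $x$ were not all joined, the simple $A(x)$-modules would fall into two non-empty classes with no $\operatorname{Ext}^1$ between them. Say that a finite-dimensional module has *type* $i$ if all its composition factors are in class $i$. By induction on length, $\operatorname{Hom}$ and $\operatorname{Ext}^1$ vanish between modules of different types.

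Every finite-dimensional module $V$ is then a direct sum of modules of the two types. To see this, take a simple submodule $S\subseteq V$, say of type 1, and write $V/S=V_1\oplus V_2$ by induction. The surjection $V\to V_2$ has kernel of type 1, so it splits.

For $V=A(x)$ both summands are non-zero, and there are no non-zero maps between them. The two projections are therefore non-trivial central idempotents of $\operatorname{End}(A(x))=A(x)^{\mathrm{op}}$, contradicting Lemma 2. ∎

## 3. Proof of (b)

Let $\Phi$ be an equivalence, with quasi-inverse $\Psi$. Both are automatically additive and exact. The outline below is the traditional one. Step 1 adapts arguments from [Br], the functor $\Phi_U$ in Step 2 also appears in [BD], and Step 3 is Gabriel's idea of recovering functions as natural endomorphisms.

### Step 1. The homeomorphism

Equivalences preserve point objects and links. By Lemmas 1 and 3, there is a bijection $\varphi:Y\to X$ such that $\Phi$ matches the point objects at $\varphi(y)$ with those at $y$.

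We claim that $M_x\neq0$ if and only if some subobject of $M$ has a non-zero map to a point object at $x$. The "if" part follows from (1). Conversely, choose an affine open $U\ni x$ and a section $m\in M(U)$ with non-zero germ at $x$. Put $N=(\mathcal A(U)m)^e$. By Nakayama's lemma, $N_x/\mathfrak m_xN_x$ is non-zero, so it has a simple quotient $S$. Then (1) gives a non-zero map $N\to x_*S$. The claim implies
$$\operatorname{Supp}\Phi M=\varphi^{-1}(\operatorname{Supp}M)\qquad\text{for all }M.\tag{2}$$

Let $Z\subseteq X$ be closed, with radical ideal sheaf $\mathcal I$, and put $Q=\Psi\mathcal B$. The object $Q$ has a non-zero map to every point object, because $\mathcal B$ does. Point objects lying in $Z$ are killed by $\mathcal I$, so $\operatorname{Supp}(Q/\mathcal IQ)=Z$. By (2), $\varphi^{-1}(Z)$ is the support of a quotient of $\mathcal B$. This is the support of the image of the section $1$, so it is closed.

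By symmetry, $\varphi$ is a homeomorphism. We use it to identify the topological spaces $X$ and $Y$.

### Step 2. Locally defined maps

Let $j:U\to X$ be a quasi-compact open. By (F1) we can define $\Phi_U=j^*\Phi j_*$ and $\Psi_U=j^*\Psi j_*$.

Applying (2) to kernels and cokernels shows that $\Phi$ and $\Psi$ preserve the property of being an isomorphism over $U$. The unit $\eta:N\to j_*j^*N$ has this property. Hence $j^*\Phi\cong\Phi_Uj^*$ and $j^*\Psi\cong\Psi_Uj^*$, and so
$$\Psi_U\Phi_U=\Psi_Uj^*\Phi j_*\cong j^*\Psi\Phi j_*\cong\mathrm{Id}.$$
By symmetry, $\Phi_U$ is an equivalence. It gives additive bijections
$$\operatorname{Hom}(M|_U,N|_U)\to\operatorname{Hom}\bigl((\Phi M)|_U,(\Phi N)|_U\bigr),\qquad h\mapsto h^\Phi.$$
They respect composition, and $(g|_U)^\Phi=(\Phi g)|_U$ for globally defined $g$.

Every $h:M|_U\to N|_U$ is a fraction of global maps. Namely, if $g:M\to j_*j^*N$ is its adjoint, then
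$$h=(\eta|_U)^{-1}\circ g|_U.\tag{3}$$
For every quasi-compact open $V\subseteq U$, it follows that $(h|_V)^\Phi=((\Phi\eta)|_V)^{-1}\circ(\Phi g)|_V$. So $h\mapsto h^\Phi$ commutes with restriction.

### Step 3. The structure sheaf

Let $U$ be a quasi-compact open and $s\in\mathcal O_Y(U)$. For each $M$, define $\varepsilon_M\in\operatorname{End}(M|_U)$ by $\varepsilon_M^\Phi=s\cdot\mathrm{id}$. The $\varepsilon_M$ commute with all homomorphisms defined on quasi-compact opens $V\subseteq U$, because multiplication by $s$ does.

Put $r=\varepsilon_{\mathcal A}(1)\in\mathcal A(U)$. For $m\in M(V)$ we get
$$\varepsilon_M(m)=\varepsilon_M\rho_m(1)=\rho_m\varepsilon_{\mathcal A}(1)=rm.$$
In particular $ra=\varepsilon_{\mathcal A}(a)=ar$ for all local sections $a$ of $\mathcal A$. So $r\in\mathcal O_X(U)$ by centrality. Thus for each $s$ there is a unique $r\in\mathcal O_X(U)$ with
$$(r\cdot\mathrm{id}_{M|_U})^\Phi=s\cdot\mathrm{id}\qquad\text{for all }M.\tag{4}$$

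Since $\Phi$ is essentially surjective, the same argument on $Y$ gives a unique $s$ for each $r$. The correspondence (4) respects sums, products and restrictions, and the quasi-compact opens form a basis. It therefore makes $\varphi$ an isomorphism of schemes, and we identify $X$ and $Y$ as schemes.

### Step 4. The bimodule

Put $P=\Phi\mathcal A$. For local sections $p$ of $P$ and $a$ of $\mathcal A$, define $pa=\rho_a^\Phi(p)$. Since $\rho_{am}=\rho_m\rho_a$, this makes $P$ a $(\mathcal B,\mathcal A)$-bimodule, and
$$\mu_M:P\otimes_{\mathcal A}M\to\Phi M,\qquad p\otimes m\mapsto\rho_m^\Phi(p),$$
is a well-defined $\mathcal B$-linear map, natural in $M$. By (4), the left and right actions of $\mathcal O_X$ on $P$ agree. So $P$ is a quasi-coherent right $\mathcal A$-module, and the left action is a map of $\mathcal O_X$-algebras $\vartheta:\mathcal B\to\mathcal End_{\mathcal A}(P)$.

For an affine open $U$, the functor $\Phi_U$ is an equivalence $\mathcal A(U)\text{-Mod}\to\mathcal B(U)\text{-Mod}$. On sections over $U$, the bimodule $P$ and the map $\mu_M$ are exactly those that (F3) attaches to this equivalence. Hence $P(U)$ is a progenerator, and $\vartheta$ and $\mu_M$ are isomorphisms over $U$. So $(\varphi,P,\vartheta)$ is a Morita datum and $\Phi\cong\Phi_{\varphi,P,\vartheta}$. ∎

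## 4. The remaining assertions

**Proof of (a).** Identify $Y$ with $X$ and $\mathcal B$ with $\mathcal End_{\mathcal A}(P)$. Since $P$ is locally of finite presentation, $\mathcal Hom_{\mathcal A}(P,-)$ preserves quasi-coherence and commutes with taking stalks. Put $P^\vee=\mathcal Hom_{\mathcal A}(P,\mathcal A)$. By (F3), the canonical bimodule maps $P^\vee\otimes_{\mathcal B}P\to\mathcal A$ and $P\otimes_{\mathcal A}P^\vee\to\mathcal B$ are isomorphisms on stalks. So $P^\vee\otimes_{\mathcal B}-$ is a quasi-inverse. ∎

**Proof of (c).** Tensoring with a local progenerator preserves supports. Applying the two functors to point objects therefore shows that $\varphi$ and $\varphi'$ agree on points. Identify the underlying spaces, and put $f=\tau_{\mathcal A}:P\to P'$. This is the only possible choice of $f$.

By (3), $\tau$ is natural also for locally defined maps. Naturality for $\rho_m$ gives
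$$\tau_M(p\otimes m)=f(p)\otimes m.$$
The case $M=\mathcal A$ shows that $f$ is right $\mathcal A$-linear. It is also $\mathcal B$-linear, so for a local function $r$ on $X$,
$$\varphi^\sharp(r)f(p)=f(\varphi^\sharp(r)p)=f(pr)=f(p)r=\varphi'^\sharp(r)f(p).$$
As $\mathcal O_Y\subseteq\mathcal B$ acts faithfully on $P'$, we get $\varphi=\varphi'$ as morphisms of schemes. The $\mathcal B$-linearity of $f$ now says that $\vartheta'=\varphi^*(\mathrm{Ad}_f)\circ\vartheta$. ∎

**Proof of (d).** On a noetherian scheme, $x\in\operatorname{Ass}M$ if and only if the support of some subobject of $M$ contains $x$ but no proper generization of $x$. The "if" part holds because minimal primes of a support are associated. For the converse, take $(\mathcal A(U)m)^e$, where $U\ni x$ is affine and the annihilator of $m\in M(U)$ in $\mathcal O_X(U)$ is the prime of $x$. So (2) gives
$$\operatorname{Ass}\Phi M=\varphi^{-1}(\operatorname{Ass}M)\qquad\text{for every }M.$$

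It remains to recall why $\alpha$ is well defined and surjective. An injective object is indecomposable exactly when it is uniform, meaning that it is non-zero and any two non-zero subobjects meet.

Suppose a uniform object had two associated points $x,x'$, say with $x'\notin\overline{\{x\}}$. Both are associated to some coherent subobject $N$. Let $\mathcal J$ be the ideal of $\overline{\{x\}}$. Then $\mathcal J^nN$ and the submodule of $N$ killed by $\mathcal J$ are non-zero. By the Artin–Rees lemma they meet in zero for large $n$, a contradiction. So $\alpha$ is well defined.

Finally, $x_*S$ is uniform, since each non-zero subobject has stalk $S$ at $x$. Its injective hull $I$ therefore satisfies $\alpha(I)=x$. ∎

By (d), $\varphi$ agrees on points with the isomorphism $\Phi_c$ of [BD, Theorem 4.4]. By (4), its action on functions is the one induced by the equivalences $\Phi_U$ on centres, which is how $\Phi_c$ is defined there. So $\varphi=\Phi_c$, and the theorem contains [BD, Theorems 4.4 and 4.6] in full.

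As in [BD], Căldăraru's conjecture follows, here for all quasi-separated schemes.

**Corollary.** *Let $\mathcal A$ and $\mathcal B$ be Azumaya algebras on quasi-separated schemes $X$ and $Y$. Then $\mathrm{QCoh}(\mathcal A)\simeq\mathrm{QCoh}(\mathcal B)$ if and only if some isomorphism $\varphi:Y\to X$ satisfies $\varphi^*[\mathcal A]=[\mathcal B]$ in $\operatorname{Br}(Y)$.*

*Proof.* Azumaya algebras are central, so an equivalence gives a Morita datum by (b). Identify $X$ with $Y$. For right $\mathcal A$-modules $P_1,P_2$, consider the natural map
$$\mathcal Hom_{\mathcal A}(P_1,P_2)\otimes_{\mathcal O}\mathcal A^{\mathrm{op}}\to\mathcal Hom_{\mathcal O}(P_1,P_2),\qquad u\otimes a\mapsto\bigl(p\mapsto u(p)a\bigr).$$
It is an isomorphism for $P_1=P_2=\mathcal A$, by the definition of an Azumaya algebra. It is therefore an isomorphism for $P_1=P_2=P$, which is locally a summand of some $\mathcal A^n$. So $\mathcal B\otimes\mathcal A^{\mathrm{op}}\cong\mathcal End_{\mathcal O}(P)$, where $P$ is a vector bundle of everywhere positive rank. Hence $[\mathcal A]=[\mathcal B]$.

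Conversely, let $E$ be a vector bundle of everywhere positive rank. Then $E\otimes\mathcal A$ is a local progenerator with endomorphism algebra $\mathcal End_{\mathcal O}(E)\otimes\mathcal A$. By (a), Brauer equivalent algebras have equivalent module categories. ∎
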